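\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\bbR{\mathbb R}
\newcommand\cI{\mathcal I}
\newcommand\dd{\,\mathrm{d}}
\newcommand\dto{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\norm[1]{\|#1\|_2}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\td{{\tilde d}}
\newcommand\tf{\tilde f}
\newcommand\tmu{\tilde\mu}
\newcommand\tU{\widetilde U}
\newcommand\tY{\widetilde Y}
\newcommand\tZ{\widetilde Z}

\title[The functional limit theorem for asymmetric $U$-statistics]
{A short proof of the functional limit theorem for asymmetric $U$-statistics}
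\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the functional limit theorem for asymmetric
$U$-statistics [Janson, 2018], under the original second moment condition.
The nonlinear remainder is controlled by a single covariance count and a
telescoping sum, with no martingales and no chaining.

The central limit theorems of the associated renewal theory are deduced as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix $d\ge1$, a measurable space $S$ and a measurable function $f:S^d\to\bbR$.
Given i.i.d.\ random elements $X,X_1,X_2,\dots$ of $S$, put
\begin{equation}\label{U}
U_n=U_n(f):=\sum_{1\le i_1<\dots<i_d\le n}f(X_{i_1},\dots,X_{i_d}),\qquad n\ge0.
\end{equation}
No symmetry is required of $f$, so this is an \emph{asymmetric $U$-statistic}.

For symmetric $f$, asymptotic normality of $U_n$ goes back to Hoeffding
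\cite{Hoeffding}, and the functional limit theorem to Miller and Sen
\cite{MillerSen}. For asymmetric $f$, the one-dimensional limit can be found in
\cite[Chapter 11.2]{GHS}, and Janson and Wichura \cite{JW} obtained a functional
limit for antisymmetric $f$ with $d=2$. The general functional limit theorem is due to
Janson \cite[Theorem 3.2]{J18}, who built a renewal theory on it and later
extended it to $m$-dependent variables and constrained sums \cite{J23}.
Our purpose is to give a simpler proof of this theorem.

Hoeffding's projection splits $U_n$ into its mean, a linear term and a remainder
$R_n$. The main difficulty is to show that the remainder is small
\emph{uniformly in time}, since it is in general neither a martingale nor, after
normalization, a reverse martingale. In \cite[Lemma 4.4]{J18} this is overcome by a
second decomposition of the kernel. It produces $d$ martingales, from which $R_n$ is
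recovered by summation by parts, and each of them is estimated by a variance
bound and Doob's inequality. Another known route, used by Giraudo \cite{Giraudo}
for symmetric kernels and mixing data, is to bound the variances of all increments
and apply Serfling's maximal inequality \cite{Serfling}, which rests on dyadic chaining.

We replace these arguments by the identity
\begin{equation}\label{tele}
R_m^2=\sum_{k=1}^m(R_k-R_{k-1})(R_k+R_{k-1}).
\end{equation}
A single count bounds both factors in $L^2$, and the Cauchy--Schwarz inequality
then bounds $\E\max_{m\le n} R_m^2$ with a factor $n^{1/2}$ to spare.
We also shorten the treatment of the linear term. Once its binomial weights are
replaced by their leading parts, it is \emph{exactly} the image of a random walk
under one fixed linear map. This removes the estimates for differences
of weights, the Skorohod coupling and the Riemann sum approximation in
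\cite[Lemmas 4.2 and 4.3]{J18}.

The ingredients are not new. The projection and the count of overlapping index
sets are Hoeffding's \cite{Hoeffding}. We use the projection in the form given in
\cite{J18}, where Donsker's theorem is also combined with integration by parts.
The identity \eqref{tele} gives the discrete form of the classical inequality
$\sup u^2\le2\int|uu'|$ for $u(0)=0$, familiar for instance from Gallagher's proof of
the large sieve \cite{Gallagher}. Our contribution is the observation that this
crude inequality suffices here.

Section~\ref{Smain} contains the statements and Section~\ref{Spf} the proofs; the
functional limit theorem is proved entirely within Section~\ref{SSlimit}.
Section~\ref{Sadd} discusses what the method loses and what else it gives.

\section{Some notation}\label{Snot}

Throughout, $f(X_1,\dots,X_d)\in L^2$. Let $\mu:=\E f(X_1,\dots,X_d)$ and
\begin{align}
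f_j(x)&:=\E f(X_1,\dots,X_{j-1},x,X_{j+1},\dots,X_d)-\mu,\qquad 1\le j\le d,\label{fj}\\
f_*(x_1,\dots,x_d)&:=f(x_1,\dots,x_d)-\mu-\sum_{j=1}^df_j(x_j).\label{f*}
\end{align}
(Put $f_j(x):=0$ on the null set where the expectation does not exist.)
Then $f_j(X)$ and $f_*(X_1,\dots,X_d)$ are centered and square integrable, and
\begin{equation}\label{deg}
\E\bigl(f_*(X_1,\dots,X_d)\mid X_j\bigr)=0,\qquad 1\le j\le d.
\end{equation}

We write $[n]:=\{1,\dots,n\}$, and $X_I:=(X_{i_1},\dots,X_{i_d})$ for a set
$I=\{i_1<\dots<i_d\}$. For real $x\ge0$, $U_x$ means $U_{\floor x}$.
Constants $C$, and those implicit in $O(\cdot)$, may depend on the kernels, the law
of $X$ and a time horizon $T$, but on nothing else.

The space $D=D[0,\infty)$, of real or vector valued paths, has the Skorohod topology.
In it, convergence to a continuous path is the same as locally uniform convergence.
We use the continuous mapping theorem and Slutsky's lemma
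\cite[Theorems 5.1, 4.1 and 4.4]{Billingsley}, and Donsker's theorem in the following
form \cite[Chapter 16]{Kallenberg}: if $\xi_i$ are i.i.d.\ centered random vectors
with a finite, possibly singular, covariance matrix $\Sigma$, then
$n^{-1/2}\sum_{i\le nt}\xi_i$ converges in distribution in $D$ to a Brownian motion
with covariance matrix $\Sigma$. For real $\xi_i$, this is the case $d=1$ of the
theorem to be proved.

\section{Main results}\label{Smain}

\subsection{The limit theorem}
Let $\sigma_{ij}:=\E\bigl(f_i(X)f_j(X)\bigr)$, and let $(W_1,\dots,W_d)$ be a Brownian
motion with $\Cov(W_i(s),W_j(t))=\sigma_{ij}\,(s\wedge t)$. Define the polynomials
\begin{equation}\label{psi}
\psi_j(s,t):=\frac{s^{j-1}(t-s)^{d-j}}{(j-1)!\,(d-j)!},\qquad 1\le j\le d,
\end{equation}
which are homogeneous of degree $d-1$.

\begin{theorem}[{Janson \cite[Theorem 3.2]{J18}}]\label{T1}
If $f(X_1,\dots,X_d)\in L^2$, then, in $D$ as $n\to\infty$,
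\begin{equation}\label{t1}
\frac{U_{nt}-\mu(nt)^d/d!}{n^{d-1/2}}\dto
Z_t:=\sum_{j=1}^d\int_0^t\psi_j(s,t)\dd W_j(s).
\end{equation}
The process $Z$ is continuous, centered and Gaussian, with
\begin{equation}\label{cov}
\Cov(Z_s,Z_t)=\sum_{i,j=1}^d\sigma_{ij}\int_0^s\psi_i(u,s)\psi_j(u,t)\dd u,
\qquad0\le s\le t.
\end{equation}
For finitely many square integrable kernels $f^{(k)}$, of arbitrary orders $d^{(k)}$,
the convergence \eqref{t1} is joint. The processes $W^{(k)}_j$ are then the components
of one Brownian motion, with
\begin{equation}\label{joint}
\Cov\bigl(W_i^{(k)}(s),W_j^{(\ell)}(t)\bigr)
=\E\bigl(f_i^{(k)}(X)f_j^{(\ell)}(X)\bigr)\,(s\wedge t).
\end{equation}
\end{theorem}

\subsection{Renewal theory}
Assume $\mu>0$. For $x>0$, define
\[
N_-(x):=\sup\{n\ge0:U_n\le x\},\qquad N_+(x):=\inf\{n\ge0:U_n>x\},
\]
and let $b=b(x):=(d!\,x/\mu)^{1/d}$. Take a second kernel $\tf$, of order $\td$, and mark
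the objects belonging to it with a tilde.

\begin{theorem}[{Janson \cite[Theorems 3.8 and 3.9(ii)]{J18}}]\label{TR}
Let $f$ and $\tf$ be square integrable and $\mu>0$, and let $N$ be either
$N_-(x)$ or $N_+(x)$. Then $N$ is a.s.\ finite and, as $x\to\infty$,
\begin{align}
\frac{N-b}{b^{1/2}}&\dto-\frac{(d-1)!}{\mu}Z_1,\label{tr1}\\
\frac{\tU_N-\tmu\,b^{\td}/\td!}{b^{\td-1/2}}&\dto
\tZ_1-\frac{(d-1)!\,\tmu}{(\td-1)!\,\mu}Z_1,\label{tr2}
\end{align}
where $(Z,\tZ)$ is the joint limit in Theorem~\ref{T1}.
\end{theorem}

The limits are centered normal. Substituting the value of $b$ gives the
normalizations by powers of $x$ used in \cite{J18}.

\section{Proofs}\label{Spf}

\subsection{The limit theorem}\label{SSlimit}
Let $R_m:=U_m(f_*)$.

\begin{lemma}\label{LR}
For $n\ge1$, we have $\E\max_{m\le n}R_m^2\le Cn^{2d-3/2}$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be $d$-subsets of $[n]$. If $|I\cap J|\le1$, then
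$\E(f_*(X_I)\mid X_J)=0$ by independence and \eqref{deg}, so $f_*(X_I)$ and $f_*(X_J)$
are orthogonal. Each $I$ shares two or more elements with at most $\binom d2n^{d-2}$
sets $J$, and for these the covariance is at most $\E f_*(X_1,\dots,X_d)^2$.
Hence every family $\cI$ of $d$-subsets of $[n]$ satisfies
\begin{equation}\label{count}
\E\Bigl(\sum_{I\in\cI}f_*(X_I)\Bigr)^2\le C\,|\cI|\,n^{d-2}.
\end{equation}
For $k\le n$, the sum $R_k$ has at most $n^d$ terms and $R_k-R_{k-1}$ has at most
$n^{d-1}$. Thus
\begin{equation}\label{two}
\norm{R_k}\le Cn^{d-1},\qquad\norm{R_k-R_{k-1}}\le Cn^{d-3/2}.
\end{equation}
Since $R_0=0$, the identity \eqref{tele} holds, and by the Cauchy--Schwarz inequality
\[
\E\max_{m\le n}R_m^2\le\sum_{k=1}^n\E\bigl(|R_k-R_{k-1}|\,|R_k+R_{k-1}|\bigr)
\le Cn\cdot n^{d-3/2}\cdot n^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: reduction to a weighted sum.}
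Exactly $\binom{i-1}{j-1}\binom{m-i}{d-j}$ of the $d$-subsets of $[m]$ have $i$ as their
$j$th smallest element. Summing \eqref{f*} over all $d$-subsets therefore gives
\begin{equation}\label{hoeff}
U_m=\binom md\mu+\sum_{j=1}^d\sum_{i=1}^m\binom{i-1}{j-1}\binom{m-i}{d-j}f_j(X_i)+R_m.
\end{equation}
Fix an integer $T\ge1$, and take $m=\floor{nt}$ with $0\le t\le T$. Writing the binomial
coefficients as products of factors of size $O(n)$, and changing each factor by $O(1)$,
we get, for $1\le i\le m$,
\[
\binom md=\frac{(nt)^d}{d!}+O(n^{d-1}),\qquad
\binom{i-1}{j-1}\binom{m-i}{d-j}=\psi_j(i,nt)+O(n^{d-2}).
\]
Consequently,
\begin{equation}\label{red}
U_{nt}-\frac{\mu(nt)^d}{d!}=\sum_{j=1}^d\sum_{i\le nt}\psi_j(i,nt)f_j(X_i)+\rho_n(t),
\end{equation}
where
\[
\sup_{t\le T}|\rho_n(t)|\le Cn^{d-1}+Cn^{d-2}\sum_{j=1}^d\sum_{i\le nT}|f_j(X_i)|
+\max_{m\le nT}|R_m|.
\]
By Lemma~\ref{LR}, the right-hand side has expectation $O(n^{d-3/4})$. So
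$n^{1/2-d}\rho_n\to0$ in probability, uniformly on every compact interval.

\smallskip\noindent
\emph{Step 2: the weighted sum.}
Define linear maps $\Phi_j:D\to D$ by
\begin{equation}\label{Phi}
\Phi_jw(t):=\psi_j(t,t)w(t)-\int_0^t\frac{\partial\psi_j}{\partial s}(s,t)\,w(s)\dd s.
\end{equation}
They are measurable, preserve continuity, and satisfy
$\sup_{[0,T]}|\Phi_jw|\le C\sup_{[0,T]}|w|$. Hence they are continuous at every
continuous path. If $w=\mathbf 1_{[a,\infty)}$ with $a>0$, then \eqref{Phi} gives
$\Phi_jw(t)=\psi_j(a,t)\mathbf 1\{a\le t\}$. For the step function
$W_{n,j}(t):=n^{-1/2}\sum_{i\le nt}f_j(X_i)$, linearity and the homogeneity of
$\psi_j$ thus yield
\[
\Phi_jW_{n,j}(t)=n^{-1/2}\sum_{i\le nt}\psi_j(i/n,t)f_j(X_i)
=n^{1/2-d}\sum_{i\le nt}\psi_j(i,nt)f_j(X_i).
\]
In other words, \eqref{red} says that the left-hand side of \eqref{t1} equals
\[
\sum_{j=1}^d\Phi_jW_{n,j}(t)+n^{1/2-d}\rho_n(t).
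\]
By Donsker's theorem, $(W_{n,j})_j\dto(W_j)_j$. The continuous mapping theorem and
Step~1 show that this process converges in distribution to the continuous process
$\sum_j\Phi_jW_j$. Integration by parts for Wiener integrals gives
$\Phi_jW_j(t)=\int_0^t\psi_j(s,t)\dd W_j(s)$, so the limit is $Z$. It is centered
Gaussian, and \eqref{cov} is the It\^o isometry.

For several kernels, Step~1 applies to each one separately. In Step~2, apply Donsker's
theorem to the vectors $(f_j^{(k)}(X_i))_{j,k}$. This gives joint convergence, with
the covariances \eqref{joint}.
\end{proof}

\begin{example}
For $d=2$ we have $\Phi_1w(t)=\int_0^tw$ and $\Phi_2w(t)=tw(t)-\int_0^tw$, so
$Z_t=tW_2(t)+\int_0^t(W_1-W_2)$. If $f$ is symmetric, then $W_1=W_2$ and the integral
vanishes, which leaves the limit of \cite{MillerSen}. If $f$ is antisymmetric, then
$W_1=-W_2$, and we get the limit of \cite{JW}.
\end{example}

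\subsection{Renewal theory}\label{SSrenewal}
We follow the plan of \cite{J18}, a strong law followed by a random change of time.
The required strong law also comes from \eqref{tele}.

\begin{lemma}\label{LLN}
If $f(X_1,\dots,X_d)\in L^2$, then $U_m/m^d\to\mu/d!$ a.s.\ as $m\to\infty$.
\end{lemma}

\begin{proof}
Run the proof of Lemma~\ref{LR} with $f-\mu$ in place of $f_*$. Terms with disjoint $I$
and $J$ are orthogonal, and each $I$ meets at most $dn^{d-1}$ sets $J$. So the bound
in \eqref{count} gains a factor $n$, both bounds in \eqref{two} gain a factor $n^{1/2}$, and
\[
\E\max_{m\le n}U_m(f-\mu)^2\le Cn^{2d-1/2}.
\]
Therefore $\sum_k2^{-2dk}\max_{m\le2^k}U_m(f-\mu)^2$ has finite expectation, and its
terms tend to $0$ a.s. This gives $U_m-\binom md\mu=o(m^d)$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TR}]
By Lemma~\ref{LLN}, a.s.\ $U_m\to\infty$, so $N$ is finite and tends to infinity with $x$.
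Put $N':=N+1$ if $N=N_-(x)$, and $N':=N-1$ if $N=N_+(x)$. Then $x=\mu b^d/d!$ lies between
$U_N$ and $U_{N'}$, so Lemma~\ref{LLN} gives $N/b\to1$ a.s.

Let $n:=\lceil b\rceil$ and $Y_m:=n^{1/2-d}(U_m-\mu m^d/d!)$, and define $\tY_m$ in the same
way from $\tf$. Both $N/n$ and $N'/n$ tend to $1$ a.s., and the evaluation
$(w,t)\mapsto w(t)$ is continuous wherever $w$ is a continuous path. Hence
Theorem~\ref{T1} yields
\begin{equation}\label{eval}
(Y_N,Y_{N'},\tY_N)\dto(Z_1,Z_1,\tZ_1).
\end{equation}
In particular,
\[
|x-U_N|\le|U_{N'}-U_N|\le n^{d-1/2}|Y_{N'}-Y_N|+C(N+1)^{d-1}=\op(n^{d-1/2}),
\]
and thus
\begin{equation}\label{inv}
n^{1/2-d}\mu\,(N^d-b^d)/d!=-Y_N+\op(1).
\end{equation}
Put $V:=(N-b)/n^{1/2}$. For each fixed $k\ge1$, the mean value theorem gives
\[
n^{1/2-k}(N^k-b^k)/k!=(1+o(1))\,V/(k-1)!\qquad\text{a.s.}
\]
With $k=d$, this turns \eqref{inv} into $V=-(d-1)!\,Y_N/\mu+\op(1)$. With $k=\td$, it then gives
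\[
n^{1/2-\td}\bigl(\tU_N-\tmu\,b^{\td}/\td!\bigr)=\tY_N+\frac{\tmu\,V}{(\td-1)!}+\op(1).
\]
Since $n/b\to1$, both \eqref{tr1} and \eqref{tr2} follow from \eqref{eval}.
\end{proof}

\section{Further comments}\label{Sadd}

\begin{remark}
Theorem~\ref{T1} needs $\max_{m\le n}R_m^2=\op(n^{2d-1})$. Each bound in \eqref{two},
used alone in the obvious way, just fails to give this: both $\sum_k\norm{R_k}^2$ and
$\bigl(\sum_k\norm{R_k-R_{k-1}}\bigr)^2$ are bounded only by $Cn^{2d-1}$.
The identity \eqref{tele} succeeds by using the two bounds together.
\end{remark}

\begin{remark}
Lemma~\ref{LR} is not sharp. The martingale argument of \cite[Lemma 4.4]{J18} gives
$Cn^{2d-2}$, and a variant of it gives the $L^p$ bounds behind the theorems on moment
convergence in \cite{J18}. The loss does not affect Theorems~\ref{T1} and~\ref{TR}.
We do not reprove the other results of \cite{J18}, such as those on moments,
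overshoots and kernels that are merely integrable.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{LR} uses no filtration, and it carries over to the setting of
\cite{J23}. Let $(X_i)$ be stationary and $\ell$-dependent, with
$\sup_I\norm{f(X_I)}<\infty$, and define $\mu$, $f_j$ and $f_*$ using independent copies
of $X_1$. We may assume $d\ge2$. Call $I$ \emph{spread} if all its gaps exceed $\ell$.

The sets that are not spread give $O(n^{d-1})$ terms of $R_k$ and $O(n^{d-2})$ terms of
$R_k-R_{k-1}$. By Minkowski's inequality, their contributions obey \eqref{two}.
Now let $I$ and $J$ be spread, and suppose that all elements of $J$, except possibly one
element $j$, are at distance more than $\ell$ from $I$. The variables $X_i$ with
$i\in J\setminus\{j\}$ are then i.i.d.\ and independent of $(X_I,X_j)$, so
$f_*(X_I)$ and $f_*(X_J)$ are orthogonal by \eqref{deg}. For each $I$, only
$O(n^{d-2})$ spread sets $J$ remain. Thus \eqref{count} holds for families of spread
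sets, and \eqref{two} and Lemma~\ref{LR} follow, with constants depending also on $\ell$
and the law of the sequence. Elsewhere, the proof of Theorem~\ref{T1} uses independence
only through Donsker's theorem.
\end{remark}

\end{document}
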